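\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\onen}{\mathbf{1}_n}
\newcommand{\Udot}{\dot{\mathbf{U}}}
\newcommand{\UA}{{}_{\mathcal{A}}\dot{\mathbf{U}}}
\newcommand{\Ucat}{\mathcal{U}}
\newcommand{\UcatD}{\dot{\mathcal{U}}}
\newcommand{\Flag}{\mathbf{EqFlag}_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\id}{\mathrm{id}}
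\DeclareMathOperator{\res}{res}

\title{Categorified quantum sl(2), iterated flag varieties,\\
and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauda showed that his categorification of quantum sl(2) acts on the
equivariant cohomology of iterated flag varieties, and that this action
categorifies the irreducible representation of dimension $N+1$. We give a
short elementary proof, for the same bimodule maps. The nilHecke relations
are those of divided differences. All the other relations follow from four
residue computations and one division with remainder.
\end{abstract}

\section{Introduction}

Lusztig's idempotented form $\Udot$ of quantum $\mathfrak{sl}_2$ is generated
over $\Q(q)$ by orthogonal idempotents $1_n$, $n\in\Z$, and elements
$E1_n=1_{n+2}E1_n$ and $F1_n=1_{n-2}F1_n$, subject to $(EF-FE)1_n=[n]1_n$,
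where $[n]=(q^n-q^{-n})/(q-q^{-1})$. Its irreducible representation $V_N$ of
dimension $N+1$ has a basis $v_0,\dots,v_N$, with $v_k$ of weight $2k-N$ and
\begin{equation}\label{eq_VN}
 Ev_k=[k+1]v_{k+1},\qquad Fv_{k+1}=[N-k]v_k\qquad(0\le k<N).
\end{equation}
The $\Z[q,q^{-1}]$-span ${}_{\mathcal A}V_N$ of this basis is a module over the
integral form $\UA$, see \cite{Lus}.

In \cite{Lau1} Lauda categorified $\UA$ by a 2-category $\UcatD$ given by
generators and relations. Cohomology rings of Grassmannians were already known
to categorify $V_N$ \cite{CR,FKS}. In \cite{Lau2} he used their
$GL(N)$-equivariant versions to build a 2-functor $\Gamma^G_N$ from $\UcatD$ to
a 2-category $\Flag$ of bimodules. The main result of that paper is that
$\Gamma^G_N$ is well defined and categorifies $V_N$. We reprove it as
Theorems~\ref{thm_flag} and~\ref{thm_cat}.

The work lies in checking the relations of $\UcatD$, and there are two
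established ways to do it. The first, followed in \cite{Lau1,Lau2} and for
$\mathfrak{sl}_n$ in \cite{KL}, expands both sides in Chern classes. For the
relation lifting $(EF-FE)1_n=[n]1_n$ this leads to cancellations among triple
sums. The second uses Rouquier's presentation \cite{Rou}, in which certain
2-morphisms only have to be invertible, and recovers the remaining relations
from Brundan's theorem that the presentations agree \cite{Bru}; see also
Cautis and Lauda \cite{CL}. The computation then moves into the proof of the
comparison theorem, and one of the two adjunctions is obtained only
implicitly. Brundan and Kleshchev \cite{BK} prove an odd analogue of Lauda's
theorem starting from a presentation of this second kind.

Our proof is direct, and it keeps the Chern classes together in the two Chern
polynomials $P$ and $Q$ of the tautological sub- and quotient bundles. The
main step is Lemma~\ref{lem_side}: on polynomials of small degree, the sideways
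crossing $\E\F\onen\to\F\E\onen$ just exchanges the dots on its two strands.
This description is left--right symmetric, which gives cyclicity of the
crossing without further computation. It also identifies the decomposition of
the identity of $\E\F\onen$, term by term, with a Euclidean division
\[
 f=r+gQ .
\]
The double crossing produces the remainder $r$, the sum of dotted caps and
bubbles produces the quotient $g$, and the cup is $Q$. No multiple sums are
rearranged, and no theorem about $\UcatD$ or its representations is used. From
\cite{Lau1,Lau2} we take only definitions.

Several ingredients are borrowed. The residue pairing on $R[u]/(P)$ and its
dual bases go back to Euler, see \cite[III.6]{Ser}. Cups and caps of this type
are studied for general Frobenius extensions by Elias, Snyder and Williamson
\cite{ESW}. Generating series for bubbles, and their appearance as ratios of
monic polynomials, are used by Brundan, Savage and Webster \cite{BSW}, and
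relations of $\UcatD$ are written in terms of such series in \cite{BWW}.
Generating series are also a tool in \cite{BK}. The two symmetries with which
we shorten the list of relations are modelled on the symmetries of the
2-category found in \cite{Lau1}. What we add is the way
Lemma~\ref{lem_side} is used to settle the two laborious relations.

\section{The 2-category $\UcatD$}\label{sec_U}

We transcribe the diagrams of \cite[Section 2]{Lau2} into formulas.
Juxtaposition is horizontal composition, written in the left to right order of
the diagram, and $\circ$ is vertical composition.

The graded additive 2-category $\Ucat^*$ has objects $n\in\Z$. Its 1-morphisms
are formal direct sums of shifts $X\{s\}$ of words $X$ in
$\E\onen\colon n\to n+2$ and $\F\onen\colon n\to n-2$. Apart from the shift
isomorphisms $X\simeq X\{s\}$, its 2-morphisms are generated by dots,
crossings, cups and caps:
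\[
\begin{array}{lll}
 z\colon\E\onen\to\E\onen, & \hz\colon\F\onen\to\F\onen
   & \text{of degree } 2,\\
 U\colon\E\E\onen\to\E\E\onen,\quad & \hU\colon\F\F\onen\to\F\F\onen\quad
   & \text{of degree } -2,\\
 \eta\colon\onen\to\F\E\onen, & \heta\colon\F\E\onen\to\onen
   & \text{of degree } 1+n,\\
 \heps\colon\onen\to\E\F\onen, & \eps\colon\E\F\onen\to\onen
   & \text{of degree } 1-n.
\end{array}
\]
The \emph{sideways crossings} are the quarter turns of $U$,
\begin{align*}
 \sigma&=(\F\E\eps)\circ(\F U\F)\circ(\eta\E\F)\colon\E\F\onen\to\F\E\onen,\\
 \sigma'&=(\heta\E\F)\circ(\F U\F)\circ(\F\E\heps)\colon\F\E\onen\to\E\F\onen .
\end{align*}
The clockwise and counterclockwise \emph{bubbles} with $m\ge0$ dots are the
endomorphisms $c_m=\eps\circ(z^m\F)\circ\heps$ and
$\tc_m=\heta\circ(\hz^m\E)\circ\eta$ of $\onen$. The relations are as follows.

\begin{itemize}
\item \emph{Biadjointness:}
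\begin{equation}\label{R_adj}
 (\eps\E)\circ(\E\eta)=\id=(\E\heta)\circ(\heps\E),\qquad
 (\F\eps)\circ(\eta\F)=\id=(\heta\F)\circ(\F\heps).
\end{equation}

\item \emph{Cyclicity.} Both half turns of $z$ equal $\hz$, and both half turns
of $U$ equal $\hU$:
\begin{gather}
 (\F\eps)\circ(\F z\F)\circ(\eta\F)=\hz
   =(\heta\F)\circ(\F z\F)\circ(\F\heps),\label{R_cycz}\\
 (\F\F\eps)\circ(\F\sigma\F)\circ(\eta\F\F)=\hU
   =(\heta\F\F)\circ(\F\sigma'\F)\circ(\F\F\heps).\label{R_cycU}
\end{gather}

\item \emph{Bubbles.} A bubble of negative degree is $0$ and a bubble of degree
zero is $1$:
\begin{equation}\label{R_bub}
 c_m=0\ \ (m<n-1),\qquad \tc_m=0\ \ (m<-n-1),\qquad c_{n-1}=\tc_{-n-1}=1 .
\end{equation}
For $m<0$ the symbols $c_m$ and $\tc_m$ denote \emph{fake bubbles}. They are
determined recursively from the real ones by \eqref{R_bub} and the equation
$C\tC=1$, where
\[
 C=\sum_{m\in\Z}c_mu^{-m-1},\qquad \tC=\sum_{m\in\Z}\tc_mu^{-m-1}.
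\]

\item \emph{NilHecke relations:}
\begin{equation}\label{R_nil}
\begin{gathered}
 U\circ U=0,\qquad (U\E)\circ(\E U)\circ(U\E)=(\E U)\circ(U\E)\circ(\E U),\\
 U\circ(z\E)-(\E z)\circ U=\id=(z\E)\circ U-U\circ(\E z).
\end{gathered}
\end{equation}

\item \emph{Reduction to bubbles.} On $\E\onen$ and on $\onen\E$, respectively,
\begin{equation}\label{R_curl}
\begin{aligned}
 (\E\eps)\circ(U\F)\circ(\E\heps)&=-\sum_{a\ge0}z^a\,c_{-a-1},\\
 (\heta\E)\circ(\F U)\circ(\eta\E)&=\sum_{a\ge0}\tc_{-a-1}\,z^a .
\end{aligned}
\end{equation}

\item \emph{Identity decomposition:}
\begin{equation}\label{R_dec}
\begin{aligned}
 \id_{\E\F\onen}&=-\sigma'\circ\sigma+\sum_{a,b\ge0}
   (z^a\F)\circ\heps\circ\tc_{-a-b-2}\circ\eps\circ(z^b\F),\\
 \id_{\F\E\onen}&=-\sigma\circ\sigma'+\sum_{a,b\ge0}
   (\hz^a\E)\circ\eta\circ c_{-a-b-2}\circ\heta\circ(\hz^b\E).
\end{aligned}
\end{equation}
\end{itemize}
The sums are finite by \eqref{R_bub}. To recover the indices $\ell,j$ of
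\cite{Lau2}, put $a=-n-\ell$ and $a=n-j$ in the two lines of \eqref{R_curl},
and $a=\pm n-1-\ell$, $b=\ell-j$ in \eqref{R_dec}.

Keeping only the degree preserving 2-morphisms gives a 2-category $\Ucat$.
Passing to the Karoubi envelopes of its hom categories gives $\UcatD$.

\section{Iterated flag varieties}

Fix $N\ge1$. The letters $n$ and $k$ are always related by $n=2k-N$.

\subsection{Chern polynomials and residues}

The only geometric input is the standard description of the
$GL(N)$-equivariant cohomology of a partial flag variety of $\mathbb C^N$: it
is the polynomial ring on the Chern classes of the successive quotients of the
tautological flag (see for example \cite{AF}). For the Grassmannian of
$k$-planes this ring is
\[
 H_k=\Q[x_1,\dots,x_k;\,y_1,\dots,y_{N-k}],\qquad\deg x_j=\deg y_j=2j .
\]
Thus $H_k$ is freely generated by the non-leading coefficients of two monic
polynomials
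\[
 P_k(u)=\sum_{j=0}^k(-1)^jx_ju^{k-j},\qquad
 Q_k(u)=\sum_{j=0}^{N-k}(-1)^jy_ju^{N-k-j}.
\]
Here $x_0=y_0=1$, and we put $x_j=0$ for $j>k$.

Over any commutative ring $R$, a monic polynomial is invertible in
$R((u^{-1}))$, and all fractions with monic denominators in $u$ are expanded
there. For $\phi\in R((u^{-1}))$ let $\res\phi$ be the coefficient of $u^{-1}$
and let $[\phi]_+\in R[u]$ be the polynomial part. The geometric series gives
Cauchy's formula
\begin{equation}\label{eq_cauchy}
 \res\frac{\phi(u)}{u-a}=[\phi]_+(a)\qquad(a\in R).
\end{equation}
If $f,M\in R[u]$ and $M$ is monic, then $[f/M]_+$ is the quotient in the
Euclidean division of $f$ by $M$.

\subsection{One step flag varieties}

For $0\le k<N$ let $H_{k,k+1}=H_{k+1,k}$ be the equivariant cohomology of the
variety of flags $W_k\subset W_{k+1}\subset\mathbb C^N$. It is the polynomial
ring on the coefficients of $P_k$, the first Chern class $\xi$ of
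$W_{k+1}/W_k$, and the coefficients of $Q_{k+1}$. By the Whitney sum formula,
the pullbacks from $H_k$ and $H_{k+1}$ are given by
\begin{equation}\label{eq_whitney}
 P_{k+1}=(u-\xi)P_k,\qquad Q_k=(u-\xi)Q_{k+1}.
\end{equation}
We regard $H_{i,j}$ as an $(H_i,H_j)$-bimodule.

\begin{prop}\label{prop_one}
We have $H_{k,k+1}=H_{k+1}[\xi]/(P_{k+1}(\xi))=H_k[\xi]/(Q_k(\xi))$. As a
bimodule, this ring is generated by $1$.
\end{prop}

\begin{proof}
Over any commutative ring, to give a monic polynomial $P_k$ and an element
$\xi$ is the same as to give the monic polynomial $P_{k+1}=(u-\xi)P_k$ and a
root $\xi$ of it. So the first two rings have the same universal property. The
same argument applies to $Q$. Finally, \eqref{eq_whitney} shows that $\xi$ is
the difference of the classes $x_1$ of $H_{k+1}$ and $H_k$.
\end{proof}

\subsection{The 2-category $\Flag$}

For a sequence $k_0,\dots,k_m$ with $k_i=k_{i-1}\pm1$, put
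\[
 H_{k_0,\dots,k_m}=H_{k_0,k_1}\otimes_{H_{k_1}}\cdots
   \otimes_{H_{k_{m-1}}}H_{k_{m-1},k_m},
\]
which is understood to be zero unless all $k_i$ lie in $\{0,\dots,N\}$. The
objects of $\Flag$ are the rings $H_k$. Its 1-morphisms are the summands of
finite direct sums of shifts of these bimodules, and its 2-morphisms are the
degree preserving bimodule maps. Allowing maps of all degrees gives $\Flag^*$.
The shift $\{s\}$ raises degrees by $s$.

We picture $k_0,\dots,k_m$ as labels of regions separated by $m$ strands, and
write $\xi_i$ for the class $\xi$ of the $i$th strand from the left. The ring
$H_{k_0,\dots,k_m}$ is generated by the $\xi_i$ and the coefficients of one pair
$P,Q$ for each region, subject to one copy of \eqref{eq_whitney} for each
strand. For a monotone sequence these relations just eliminate generators, so
that
\begin{equation}\label{eq_mono}
 H_{k+a,\dots,k+1,k}=
 \Q[\text{coefficients of $P_k$ and $Q_{k+a}$}]\,[\xi_1,\dots,\xi_a]
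\end{equation}
is a polynomial ring when $0\le k\le k+a\le N$. In it
$P_{k+a}=P_k\prod_i(u-\xi_i)$ and $Q_k=Q_{k+a}\prod_i(u-\xi_i)$. Hence both
outer rings act by polynomials symmetric in the $\xi_i$. The same is true for
the reversed sequence.

The rings $H_{k,k+1,k}$ and $H_{k,k-1,k}$ are algebras over
$A=H_k\otimes_\Q H_k$, and bimodule maps between them are the same as
$A$-linear maps. Superscripts $L$ and $R$ refer to the leftmost and rightmost
regions. Put $\delta=x_1^L-x_1^R\in A$. From \eqref{eq_whitney} we read off
\begin{align}
 &\text{in }H_{k,k+1,k}: & \xi_2&=\xi_1+\delta, & Q^R(\xi_2)&=0, &
   (u-\xi_1)P^L&=(u-\xi_2)P^R;\label{eq_up}\\
 &\text{in }H_{k,k-1,k}: & \xi_1&=\xi_2+\delta, & P^L(\xi_1)&=0.
   \label{eq_down}
\end{align}

\begin{prop}\label{prop_two}
(i) The elements $\xi_1^m$ with $0\le m<k$ span $H_{k,k-1,k}$ over $A$.

(ii) In $H_{k,k+1,k}$ we have $P^L(\xi_2)=P^R(\xi_1)$, and the left and right
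actions of $H_k$ agree on this element. The same holds for
$Q^L(\xi_2)=Q^R(\xi_1)$ in $H_{k,k-1,k}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_one}, $\xi_1$ and $\xi_2$ generate $H_{k,k-1,k}$ as an
$A$-algebra, so (i) follows from \eqref{eq_down}.

For (ii), consider the symmetric polynomial
$D(u,v)=(P_{k+1}(u)-P_{k+1}(v))/(u-v)$. By \eqref{eq_whitney},
$P^L=D(u,\xi_1)$ and $P^R=D(u,\xi_2)$. So both elements equal
$D(\xi_1,\xi_2)$, and this is annihilated by $\xi_1-\xi_2$. Since $\xi$
generates $H_{k,k+1}$ over $H_{k+1}$, it is annihilated by
$h\otimes1-1\otimes h$ for every $h\in H_{k,k+1}$. For the second statement use
$Q_{k-1}$ in place of $P_{k+1}$.
\end{proof}

\section{Equivariant representations of $\UcatD$}

\subsection{Defining the 2-functor $\Gamma^G_N$}\label{subsec_def}

The object $n$ goes to $H_k$ if $n=2k-N$ with $k\in\{0,\dots,N\}$, and to zero
otherwise. On 1-morphisms,
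\[
 \onen\mapsto H_k,\qquad
 \E\onen\mapsto H_{k+1,k}\{1-N+k\},\qquad
 \F\onen\mapsto H_{k-1,k}\{1-k\},
\]
and composites, shifts and sums go to tensor products, shifts and sums. Thus
$\F\E\onen$ and $\E\F\onen$ go to $H_{k,k+1,k}$ and $H_{k,k-1,k}$, both shifted
by $1-N$. From now on we use the same symbol for a morphism and its image.

\begin{defn}\label{def_maps}
The dots $z$ and $\hz$ act as multiplication by $\xi$. The crossings act on the
rings \eqref{eq_mono} with $a=2$, and on their reverses, by
\[
 U=\partial,\qquad\hU=-\partial,\qquad\text{where}\quad
 \partial f=\frac{f(\xi_1,\xi_2)-f(\xi_2,\xi_1)}{\xi_1-\xi_2}.
\]
The cups and caps act as follows, where $f$ has coefficients in $H_k$:
\begin{align*}
 \eta(1)&=P^L(\xi_2)=P^R(\xi_1), &
 \eps\big(f(\xi_1,\xi_2)\big)&=\res\frac{f(u,u)}{P_k(u)},\\
 \heps(1)&=Q^L(\xi_2)=Q^R(\xi_1), &
 \heta\big(f(\xi_1,\xi_2)\big)&=\res\frac{f(u,u)}{Q_k(u)}.
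\end{align*}
A generator whose source or target is zero acts as zero.
\end{defn}

These are bimodule maps. For the crossings this holds because $\partial$ is
linear over symmetric polynomials, and for the cups it is
Proposition~\ref{prop_two}(ii). The cap $\eps$ is the multiplication
$H_{k,k-1,k}\to H_{k,k-1}=H_k[\xi]/(P_k(\xi))$ followed by the $H_k$-linear map
$f(\xi)\mapsto\res f/P_k$, which is well defined because polynomials have no
residue. The same goes for $\heta$.

Dots and crossings have degrees $2$ and $-2$. Counting the shifts, $\eta$ has
degree $2k+(1-N)=1+n$ and $\eps$ has degree $-2(k-1)-(1-N)=1-n$. Replacing $k$
by $N-k$ gives the degrees of $\heps$ and $\heta$. All degrees are as required,
and we omit the shifts until Section~\ref{subsec_cat}.

\begin{rem}
These are the maps of \cite[Section 4.1]{Lau2}. Indeed
$\eta(1)=\sum_j(-1)^jx_j\otimes\xi^{k-j}$. The classes $Y_j$ used there are
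defined by $(\sum x_jt^j)(\sum Y_jt^j)=1$, so
$1/P_k=\sum_j(-1)^jY_ju^{-k-j}$ and
\[
 \eps(\xi^{m_1}\otimes\xi^{m_2})=(-1)^{m_1+m_2+1-k}\,Y_{m_1+m_2+1-k}.
\]
The other cup and cap are matched in the same way, and the formulas given there
for the crossings are the expansions of $\pm\partial(\xi_1^{m_1}\xi_2^{m_2})$.
Lauda lists the regions from right to left. We list regions and strands from
left to right, which is the numbering of $\xi_1,\xi_2$ that \eqref{R_nil}
requires in the formula $U=\partial$.
\end{rem}

\subsection{Two symmetries}

Reversing the tensor factors gives ring isomorphisms
$\mu\colon H_{k_0,\dots,k_m}\to H_{k_m,\dots,k_0}$. Exchanging $P$ and $Q$ in
every region while fixing the $\xi_i$ preserves \eqref{eq_whitney}, and gives
ring isomorphisms $\omega\colon H_{k_0,\dots,k_m}\to H_{N-k_0,\dots,N-k_m}$.
These commuting involutions act on bimodule maps by conjugation. Both preserve
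vertical composition and exchange $\E$ with $\F$. Horizontal composition is
reversed by $\mu$ and preserved by $\omega$, and $\omega$ sends $n$ to $-n$.
Definition~\ref{def_maps} shows that
\[
\begin{array}{llll}
 \mu: & z\leftrightarrow\hz,\quad & U\leftrightarrow\hU, &
   \text{each cup and cap is fixed};\\
 \omega: & z\leftrightarrow\hz, & U\leftrightarrow-\hU,\quad &
   \eta\leftrightarrow\heps,\quad\eps\leftrightarrow\heta .
\end{array}
\]
Any identity among these maps therefore remains true after these substitutions.
Note that $\sigma'=-\mu\omega(\sigma)$.

\subsection{Checking the relations}

A relation whose source or target is the zero bimodule holds trivially, so we
may assume that both are nonzero.

\begin{lem}[Biadjointness]\label{lem_adj}
The relations \eqref{R_adj} hold in $\Flag^*$.
\end{lem}

\begin{proof}
The symmetries permute the four relations transitively, so we treat the first.
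By Proposition~\ref{prop_one} it is enough to evaluate on $1\in H_{k+1,k}$. The
cup gives $P^R(\xi_2)$, and capping the first two strands gives
\[
 \res\frac{P_k}{P_{k+1}}=\res\frac1{u-\xi}=1.\qedhere
\]
\end{proof}

\begin{lem}[Sideways crossings]\label{lem_side}
Let $f\in A[u]$. Then
\begin{align*}
 \sigma\big(f(\xi_2)\big)&=f(\xi_1), & \sigma\big(f(\xi_1)\big)&=f(\xi_2)
   &&\text{if }\deg f<k,\\
 \sigma'\big(f(\xi_2)\big)&=-f(\xi_1), & \sigma'\big(f(\xi_1)\big)&=-f(\xi_2)
   &&\text{if }\deg f<N-k .
\end{align*}
\end{lem}

\begin{proof}
The second line follows from the first by applying $\mu\omega$. In the first
line we may assume $0<k<N$, since otherwise $f$ or the target is zero. The
cup, crossing and cap that make up $\sigma$ act by
\[
 f(\xi_2)\longmapsto P^L(\xi_2)f(\xi_4)
 \longmapsto\frac{P^L(\xi_3)-P^L(\xi_2)}{\xi_3-\xi_2}\,f(\xi_4)
 \longmapsto\res\frac{\big(P^L(u)-P^L(\xi_2)\big)f(u)}{(u-\xi_2)P^R(u)}.
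\]
The last denominator has degree $k+1\ge\deg f+2$, so the term containing
$P^L(\xi_2)$ has no residue. By \eqref{eq_up} this denominator equals
$(u-\xi_1)P^L(u)$, so the other term is $\res f(u)/(u-\xi_1)=f(\xi_1)$. This
proves the first formula. Applying it to $f(u+\delta)\in A[u]$, and using
\eqref{eq_down} and \eqref{eq_up}, we get
\[
 \sigma\big(f(\xi_1)\big)=\sigma\big(f(\xi_2+\delta)\big)
 =f(\xi_1+\delta)=f(\xi_2).\qedhere
\]
\end{proof}

\begin{lem}[Cyclicity]\label{lem_cyc}
The maps $\sigma$ and $\sigma'$ are fixed by $\mu$, and the relations
\eqref{R_cycz} and \eqref{R_cycU} hold in $\Flag^*$.
\end{lem}

\begin{proof}
By Definition~\ref{def_maps} a dot can be moved from one side of a cap to the
other. So \eqref{R_cycz} follows from Lemma~\ref{lem_adj}.

By Lemma~\ref{lem_side}, both $\sigma$ and $\mu(\sigma)$ send $\xi_1^m$ to
$\xi_2^m$ for $m<k$. They are therefore equal, by
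Proposition~\ref{prop_two}(i). Then $\sigma'=-\mu\omega(\sigma)$ is also fixed
by $\mu$. Written out, this says that the sideways crossings are quarter turns
of $\hU$ as well:
\[
 \sigma=(\eps\F\E)\circ(\E\hU\E)\circ(\E\F\eta),\qquad
 \sigma'=(\E\F\heta)\circ(\E\hU\E)\circ(\heps\F\E).
\]
Substitute these expressions into \eqref{R_cycU}. Each of the two composites
becomes $\hU$ with a zigzag on two of its legs, and Lemma~\ref{lem_adj} removes
the zigzags.
\end{proof}

\begin{lem}[Bubbles]\label{lem_bub}
The relations \eqref{R_bub} hold in $\Flag^*$. With fake bubbles included,
\[
 C=Q_k/P_k,\qquad\tC=P_k/Q_k .
\]
\end{lem}

\begin{proof}
For $m\ge0$, Definition~\ref{def_maps} gives $c_m=\res u^mQ_k/P_k$, which is
the coefficient of $u^{-m-1}$ in $Q_k/P_k$. (For $k=0$ both sides are zero.)
Likewise $\tc_m$ is the coefficient of $u^{-m-1}$ in $P_k/Q_k$. The two ratios
have leading terms $u^{-n}$ and $u^n$, which gives \eqref{R_bub}. Their product
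is $1$, so their remaining coefficients satisfy the recursion that defines the
fake bubbles.
\end{proof}

\begin{lem}[NilHecke action]\label{lem_nil}
The relations \eqref{R_nil} hold in $\Flag^*$.
\end{lem}

\begin{proof}
On the polynomial rings \eqref{eq_mono} these are the classical identities for
divided differences. The image of $\partial$ is symmetric, so $\partial^2=0$.
Both sides of the braid relation equal antisymmetrization in
$\xi_1,\xi_2,\xi_3$ followed by division by $\prod_{i<j}(\xi_i-\xi_j)$.
Finally, $\partial(\xi_1f)=f+\xi_2\partial f$ and
$\partial(\xi_2f)=-f+\xi_1\partial f$.
\end{proof}

\begin{lem}[Reduction to bubbles]\label{lem_curl}
The relations \eqref{R_curl} hold in $\Flag^*$.
\end{lem}

\begin{proof}
The two relations are exchanged by $\mu\omega$, so it is enough to evaluate the
first on $1\in H_{k+1,k}$. Recall that $Q_k(\xi)=0$ in this ring. By
Lemma~\ref{lem_bub} the right side gives $-[Q_k/P_k]_+(\xi)$. If $k=0$ this is
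$-Q_0(\xi)=0$, and the left side factors through the zero bimodule. If $k>0$
the left side acts by
\[
 1\longmapsto Q^R(\xi_2)
 \longmapsto-\frac{Q^R(\xi_2)-Q^R(\xi_1)}{\xi_2-\xi_1}
 \longmapsto-\res\frac{Q_k(u)-Q_k(\xi)}{(u-\xi)P_k(u)},
\]
and this equals $-[Q_k/P_k]_+(\xi)$ by \eqref{eq_cauchy}.
\end{proof}

\begin{lem}[Identity decomposition]\label{lem_dec}
The relations \eqref{R_dec} hold in $\Flag^*$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_cyc}, $\omega$ exchanges $\sigma$ with $-\sigma'$, so it
exchanges the two relations. By Proposition~\ref{prop_two}(i) it is enough to
evaluate the first on $\xi_1^m$ with $0\le m<k$. Divide in $H_k[u]$:
\begin{equation}\label{eq_div}
 u^m=r+gQ_k,\qquad\deg r<N-k,\qquad g=[u^m/Q_k]_+ .
\end{equation}
Since $Q^R(\xi_2)=0$ in $H_{k,k+1,k}$, Lemma~\ref{lem_side} gives
$\sigma(\xi_1^m)=\xi_2^m=r^R(\xi_2)$, and then
\[
 -\sigma'\big(\sigma(\xi_1^m)\big)=r^R(\xi_1).
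\]
(For $k=N$ both sides are zero.)

Now consider the sum in \eqref{R_dec}. As $m<k$, the series $u^m/P_k$ has no
polynomial part, so it equals $\sum_{b\ge0}\eps(\xi_1^{m+b})u^{-b-1}$. By
Lemma~\ref{lem_bub}, the element $\sum_{b\ge0}\tc_{-a-b-2}\,\eps(\xi_1^{m+b})$
of $H_k$ is therefore the coefficient of $u^a$ in
\[
 \frac{P_k}{Q_k}\cdot\frac{u^m}{P_k}=\frac{u^m}{Q_k}.
\]
For $a\ge0$ these are the coefficients of $g$. So the sum sends $\xi_1^m$ to
$g^R(\xi_1)\,\heps(1)=g^R(\xi_1)Q^R(\xi_1)$. By \eqref{eq_div}, the two
contributions add up to $\xi_1^m$.
\end{proof}

\begin{thm}[Lauda \cite{Lau2}]\label{thm_flag}
For every $N\ge1$, the formulas of Section~\ref{subsec_def} define a graded
additive 2-functor $\Gamma^G_N\colon\Ucat^*\to\Flag^*$. It restricts to an
additive 2-functor $\Ucat\to\Flag$.
\end{thm}

\begin{proof}
Composition of 1-morphisms is preserved up to the canonical associativity and
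unit isomorphisms of the tensor product. Each generating 2-morphism goes to a
bimodule map of the same degree, and these maps satisfy all the relations of
Section~\ref{sec_U} by Lemmas~\ref{lem_adj}--\ref{lem_dec}.
\end{proof}

\begin{rem}
For $0\le k\le k+a\le N$, equation \eqref{eq_mono} shows that the nilHecke
algebra acts on $\Gamma^G_N(\E^a\onen)$ by an extension of scalars of its
polynomial representation. So the dots are not nilpotent, and the action is
faithful because the polynomial representation is.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm_flag} works unchanged over $\Z$. Moreover, by
\eqref{eq_whitney} the product $PQ$ is the same in all regions, so every map
above is linear over its coefficients. Specializing $PQ$ to $u^N$ gives the
action on ordinary cohomology constructed in \cite{Lau1}.
\end{rem}

\subsection{Categorification of $V_N$}\label{subsec_cat}

Let $H_k\text{-pmod}$ be the category of finitely generated graded projective
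$H_k$-modules. By Proposition~\ref{prop_one}, the 1-morphisms of $\Flag$ are
finitely generated and projective as left modules, so they act on these
categories by tensor product.

\begin{thm}[Lauda \cite{Lau2}]\label{thm_cat}
The 2-functor $\Gamma^G_N$ extends to a representation
$\dot\Gamma^G_N\colon\UcatD\to\Flag$, which categorifies $V_N$. That is, there
is an isomorphism of $\Z[q,q^{-1}]$-modules
\[
 K_0\Big(\bigoplus_{k=0}^NH_k\text{-pmod}\Big)\cong{}_{\mathcal A}V_N
\]
under which $\onen$, $\E\onen$ and $\F\onen$ act as $1_n$, $E1_n$ and $F1_n$.
\end{thm}

\begin{proof}
The extension exists by the universal property of the Karoubi envelope, since
$\Flag$ is closed under direct summands.

The ring $H_k$ is nonnegatively graded with $\Q$ in degree zero. So every
object of $H_k\text{-pmod}$ is graded free, and the Grothendieck group has the
$\Z[q,q^{-1}]$-basis $[H_0],\dots,[H_N]$, with $q$ acting as $\{1\}$. The class
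$[H_k]$ has weight $n=2k-N$. By Proposition~\ref{prop_one}, $H_{k,k+1}$ has the
basis $1,\xi,\dots,\xi^k$ over $H_{k+1}$ and the basis
$1,\xi,\dots,\xi^{N-k-1}$ over $H_k$. With the shifts $\{1-N+k\}$ of $\E\onen$
and $\{-k\}$ of $\F\mathbf 1_{n+2}$, this gives
\[
 [\E H_k]=q^{n+1}\,[k+1]\,[H_{k+1}],\qquad
 [\F H_{k+1}]=q^{-n-1}\,[N-k]\,[H_k].
\]
Put $v_k=q^{-k(N-k)}[H_k]$. Since $k(N-k)-(k+1)(N-k-1)=n+1$, these equations
become \eqref{eq_VN}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D.~Anderson and W.~Fulton, \emph{Equivariant cohomology in
algebraic geometry}, Cambridge University Press, 2023.

\bibitem{Bru} J.~Brundan, On the definition of Kac--Moody 2-category,
\emph{Math. Ann.} 364 (2016), 353--372. arXiv:1501.00350.

\bibitem{BK} J.~Brundan and A.~Kleshchev, Odd Grassmannian bimodules and
derived equivalences for spin symmetric groups. arXiv:2203.14149.

\bibitem{BSW} J.~Brundan, A.~Savage and B.~Webster, Heisenberg and Kac--Moody
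categorification, \emph{Selecta Math.} 26 (2020), article 74.

\bibitem{BWW} J.~Brundan, W.~Wang and B.~Webster, The nil-Brauer category.
arXiv:2305.03876.

\bibitem{CL} S.~Cautis and A.~D.~Lauda, Implicit structure in
2-representations of quantum groups, \emph{Selecta Math.} 21 (2015), 201--244.
arXiv:1111.1431.

\bibitem{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric
groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} 167 (2008),
245--298.

\bibitem{ESW} B.~Elias, N.~Snyder and G.~Williamson, On cubes of Frobenius
extensions. arXiv:1308.5994.

\bibitem{FKS} I.~Frenkel, M.~Khovanov and C.~Stroppel, A categorification of
finite-dimensional irreducible representations of quantum sl(2) and their
tensor products, \emph{Selecta Math.} 12 (2006), 379--431. arXiv:math/0511467.

\bibitem{KL} M.~Khovanov and A.~D.~Lauda, A categorification of quantum
sl($n$), \emph{Quantum Topol.} 1 (2010), 1--92. arXiv:0807.3250.

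\bibitem{Lau1} A.~D.~Lauda, A categorification of quantum sl(2),
\emph{Adv. Math.} 225 (2010), 3327--3424. arXiv:0803.3652.

\bibitem{Lau2} A.~D.~Lauda, Categorified quantum sl(2) and equivariant
cohomology of iterated flag varieties, \emph{Algebr. Represent. Theory} 14
(2011), 253--282. arXiv:0803.3848.

\bibitem{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser,
1993.

\bibitem{Rou} R.~Rouquier, 2-Kac--Moody algebras. arXiv:0812.5023.

\bibitem{Ser} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\end{thebibliography}

\end{document}
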